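# AdS String: Regular Multi-Solitons in Any Dimension and Their Moduli Dynamics

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

We study solitons on the long rotating string of Gubser, Klebanov and Polyakov (GKP) [1] in $AdS_d$, for every $d\ge3$. In $AdS_3$ these solitons are spikes, moving relatives of the rigid spikes of Kruczenski [2]. Jevicki, Jin and collaborators related them to singular sinh-Gordon solitons and obtained the N-spike string by inverse scattering [3]. In [4] the energies were evaluated for one and two spikes and were found to add. Dorey and Losi gave the dispersion relation of these "giant holes", and the spectrum of any number of them from the finite-gap curve [5]. Their two-body phase is due to Dorey and Zhao [6].

Less is known once the string leaves $AdS_3$. From the Bethe ansatz, Basso found gluon bound states with transverse spin of order $\sqrt\lambda$, and he reports a single classical soliton with the same rest mass [7]. Rigid two-spin strings were studied in [8]. Gluon scattering has been computed from the Bethe ansatz [9] and, for elementary quanta, from worldsheet perturbation theory [10].

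The dressing method gives multi-soliton formulas in any dimension [11]. In a noncompact target, however, their denominators can vanish, and the string then runs to the boundary. This happens to the antisolitons and breathers of $AdS_3$ [5]. We overcome this difficulty by a minimum principle based on the Lorentzian signature of AdS, and prove the following.

1. **Solutions.** For all $d$ and $N$, formula (19) gives a string with $N$ solitons of distinct rapidities. Each soliton may be a spike, a neutral breather ($d\ge4$) or a spinning Q-ball ($d\ge5$). The solution has no pole anywhere on the worldsheet.
2. **Charges.** The excitation energy, momentum and transverse spin are exact sums of one-soliton values, given in (27)–(29).
3. **Scattering.** The N-body scattering factorizes. For spikes and Q-balls in $AdS_5$, all two-body shifts derive from the closed-form phase (34). Its two extreme limits are the giant hole phase of [6] and the gluon phase of [9, 10].

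We work throughout in the infinite string limit, and we do not claim that every solitonic string belongs to this family.

Several tools are borrowed. The Pfaffian form of the iterated Moutard transformation is due to Athorne and Nimmo [12]. The treatment of string coordinates as values of a wavefunction in a self-consistent potential goes back to Krichever [13]. The rotation of polarizations in a collision is of the kind found by Manakov [14].

Section two sets up the linear problem and proves the minimum principle on an arbitrary background. Section three constructs the N-soliton string and shows that it is regular. Section four evaluates its charges, and section five describes the motion and scattering of the solitons.

## 2 Pohlmeyer system and Moutard transformation

Let $Y\in\mathbb R^{2,d-1}$, $x^\pm=(\tau\pm\sigma)/\sqrt2$, and let $T=\sqrt\lambda/2\pi$ be the tension. The dot product is bilinear, also for complex vectors. In conformal gauge
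$$Y\cdot Y=-1,\qquad (\partial_\pm Y)^2=0,\qquad \partial_+\partial_-Y+UY=0,\qquad U=-\partial_+Y\cdot\partial_-Y. \tag{1}$$
We call a solution *regular* if it is real analytic on the whole plane and $\partial_\pm Y$ are nonzero and future directed. Then $U\ge0$. The induced metric is $U(d\sigma^2-d\tau^2)$, so spikes are zeros of $U$.

Two solutions of $(\partial_+\partial_-+U)\psi=0$ have an antisymmetric potential $M$, defined up to a constant by
$$\partial_\pm M(\psi,\tilde\psi)=\pm(\psi\,\partial_\pm\tilde\psi-\tilde\psi\,\partial_\pm\psi). \tag{2}$$
In particular $\partial_\sigma M=\psi\,\partial_\tau\tilde\psi-\tilde\psi\,\partial_\tau\psi$.

A *seed* of rapidity $u\neq\pm1$ is a solution $\omega$ together with a vector $G=M(\omega,Y)$ such that $G\cdot Y=-u\omega$. Differentiating this condition gives
$$G\cdot\partial_\pm Y=-(u\pm1)\,\partial_\pm\omega. \tag{3}$$
Put $\zeta^2=(u-1)/(u+1)$ and $f=(u\omega Y-G)/[\zeta(u+1)]$. The vector $f$ is tangent to AdS, and the seed conditions become
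$$\partial_\pm\omega=\zeta^{\pm1}f\cdot\partial_\pm Y,\qquad \nabla_\pm f=\zeta^{\pm1}\omega\,\partial_\pm Y. \tag{4}$$
This is Pohlmeyer's linear system [15]. It is integrable by (1), so a seed can be prescribed freely at one point.

For two seeds write $M_{ab}=M(\omega_a,\omega_b)$. By (2) and (3), the two sides of
$$G_a\cdot G_b+\omega_a\omega_b=(u_a-u_b)M_{ab} \tag{5}$$
have the same derivatives. We call a family of seeds *compatible* if the constants are chosen so that (5) holds for all $a,b$, including $a=b$.

### 2.1 Adding solitons

Take $2N$ compatible seeds with $M=(M_{ab})$ invertible, and regard $\omega$ and $G$ as columns. Let $\Theta=\operatorname{Pf}M$ and $\chi=M^{-1}\omega$, so that $\chi^T\omega=0$. For solutions $\psi,\tilde\psi$, with columns $\mu=M(\omega,\psi)$ and $\tilde\mu=M(\omega,\tilde\psi)$, define
$$\psi'=\psi+\chi^T\mu,\qquad M'(\psi,\tilde\psi)=M(\psi,\tilde\psi)+\mu^TM^{-1}\tilde\mu. \tag{6}$$
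At each point we have subtracted from $\psi$ the combination of seeds that makes it $M$-orthogonal to all of them. Since (6) is a projection, it can be carried out in several steps and in any order.

Introduce
$$\eta_\pm=M^{-1}\partial_\pm\omega,\qquad r_\pm=\partial_\pm\ln\Theta=\pm\chi^T\partial_\pm\omega,\qquad D_\pm\psi=\partial_\pm\psi+\eta_\pm^T\mu.$$
Differentiation with (2) gives
$$\partial_\pm\chi=\eta_\pm-r_\pm\chi,\qquad \partial_-\eta_+=r_+\eta_--(U+\partial_-r_++r_+r_-)\chi,$$
and hence
$$\partial_\pm\psi'=D_\pm\psi-r_\pm\psi',\qquad \partial_-D_+\psi=r_+D_-\psi-(U+\partial_-r_++r_+r_-)\psi'. \tag{7}$$
It follows that
$$(\partial_+\partial_-+U')\psi'=0,\qquad U'=U+2\,\partial_+\partial_-\ln\Theta. \tag{8}$$
When $M'$ is differentiated, the derivatives of the projection coefficients drop out by orthogonality. This leaves $\pm(\psi'D_\pm\tilde\psi-\tilde\psi'D_\pm\psi)$, which by (7) is (2) for the primed functions.

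Now consider $Y'=Y+\chi^TG$, and let $\mathsf u=\operatorname{diag}(u_a)$. From (3) and (5),
$$Y'\cdot Y'=-1-2\chi^T\mathsf u\,\omega+\chi^T(\mathsf uM-M\mathsf u)\chi=-1,$$
$$(D_\pm Y)^2=-2\eta_\pm^T(\mathsf u\pm1)\partial_\pm\omega+\eta_\pm^T(\mathsf uM-M\mathsf u)\eta_\pm-(\eta_\pm^T\omega)^2=-r_\pm^2 .$$
On the other hand, (7) gives $(D_\pm Y)^2=(\partial_\pm Y')^2-r_\pm^2$. Thus the Virasoro constraints hold, and $Y'$ solves (1).

Any further members of the compatible family project to compatible seeds for $Y'$. To see this, extend $\omega,G,M$ linearly to formal combinations of seeds. Then (5) reads
$$G(v)\cdot G(\tilde v)+\omega(v)\omega(\tilde v)=M(\mathsf uv,\tilde v)-M(v,\mathsf u\tilde v).$$
Let $v_c$ be the projection of a further seed $c$. Then $\mathsf uv_c-u_cv_c$ lies in the span of the $2N$ seeds, which is orthogonal to every projection. So (5) holds for the primed quantities. On that span $M(v,\chi)=\omega(v)$, and therefore
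$$G'_c\cdot Y'=-\omega(\mathsf uv_c)+M(\mathsf uv_c,\chi)=-u_c\omega'_c .$$

### 2.2 Absence of poles

A real string is obtained from a compatible pair consisting of a seed and its complex conjugate. The denominator is then the real function $h=iM(\omega,\bar\omega)$. We take the rapidity in
$$\mathcal H=\{\operatorname{Im}u\ge0\}\setminus[-1,1].$$

**Minimum principle.** *Let $Y$ be regular and $u\in\mathcal H$. If on a line of constant $\tau$ one has $h>0$ for all large $|\sigma|$, then $h>0$ on the whole line.*

To prove this, write $\zeta=|\zeta|e^{i\vartheta}$ with $0\le\vartheta<\pi/2$. Equations (5), (2) and (4) give
$$f\cdot f=\omega^2,\qquad f\cdot\bar f-|\omega|^2\cos2\vartheta=h\sin2\vartheta, \tag{9}$$
$$\partial_\sigma h=\sqrt2\,\sum_\pm\operatorname{Im}(\zeta^{\pm1}\bar\omega f)\cdot\partial_\pm Y. \tag{10}$$

Suppose first that $\vartheta=0$. By (9) the real vector $V=\operatorname{Im}(\bar\omega f)$ is null. If $V$ never vanishes, it has a fixed time orientation, and $h$ is monotonic by (10).

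If $V$ vanishes at a point, then $(\omega,f)$ is a complex multiple of a real pair there. For $\omega\ne0$ this is clear. For $\omega=0$ it holds because $\operatorname{Re}f$ and $\operatorname{Im}f$ are orthogonal null vectors, hence parallel. The system (4) is real, so $V\equiv0$ and $h$ is constant. In both cases the claim follows.

Now let $\vartheta>0$, and consider a point where $h<0$. There $\omega\neq0$, since otherwise $\operatorname{Re}f$ and $\operatorname{Im}f$ would be orthogonal timelike vectors. Write $f/\omega=\mathbf a+i\mathbf b$. By (9),
$$\mathbf a\cdot\mathbf b=0,\qquad \mathbf a^2=1+\mathbf b^2,\qquad \mathbf b^2<-\sin^2\vartheta. \tag{11}$$
The two vectors in (10) are positive multiples of $\mathbf b\cos\vartheta\pm\mathbf a\sin\vartheta$. These have square $\mathbf b^2+\sin^2\vartheta<0$ and negative product with $\mathbf b$. They are therefore timelike with the same orientation, and $\partial_\sigma h\ne0$.

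Thus $h$ has no negative local minimum. If it is positive at the ends of an interval, it is nonnegative inside.

It remains to exclude an interior zero. At such a point we perturb $(\omega,f)$, keeping $f\cdot f=\omega^2$, so that $h$ becomes negative. Let $e_0,e_1$ denote suitable orthonormal timelike and spacelike vectors.

- If $\omega\ne0$, then $f/\omega=e_1\cos\vartheta+ie_0\sin\vartheta$. We increase the angle in this expression slightly.
- If $\omega=0$, then $f=\alpha(e_0+e_1)$, with $\alpha\neq0$ since $h\not\equiv0$. We replace $e_1$ by $(1-\epsilon)e_1$ and set $\omega^2=f\cdot f$. This gives $f\cdot\bar f=-|\omega|^2$.

In both cases (9) shows that $h<0$ at that point. The perturbed solution of (4) still has $h>0$ at the ends of the interval, by continuous dependence on the data. This contradicts the previous paragraph and completes the proof.

## 3 N-soliton solution

Let $Z_1,Z_2$ be the usual complex coordinates of $AdS_3$, let $W_\pm=Z_1\pm Z_2$, and let $X\in\mathbb R^{d-3}$ denote the transverse coordinates. Then $Y\cdot Y=-\operatorname{Re}(W_+\bar W_-)+X^2$. The long GKP string, which is our vacuum $Y_0$, is
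$$W_\pm=e^{i\tau\pm\sigma},\qquad X=0,\qquad U=1. \tag{12}$$
Its plane waves, labelled by $k=e^z$, are
$$\psi_k=e^{kx^+-x^-/k}=e^{p\sigma-\varepsilon\tau},\qquad p=\sqrt2\cosh z,\qquad \varepsilon=-\sqrt2\sinh z, \tag{13}$$
and we choose
$$M(\psi_k,\psi_q)=\frac{q-k}{q+k}\,\psi_k\psi_q. \tag{14}$$

With $q_0=e^{i\pi/4}$, the components $W_+,\bar W_+,W_-,\bar W_-$ of the vacuum are the waves $\psi_q$ at $q=q_0,\bar q_0,-\bar q_0,-q_0$. These are the roots of $q^4=-1$. In these components the $AdS_3$ part of the dot product is $-\frac14\sum_qY_q\tilde Y_{-q}$.

Let $G(k)$ be the vector with components (14). Partial fractions and the identity $\sum_q(q+k)^{-1}=4k^3/(1+k^4)$ show that $(\psi_k,G(k))$ is a seed of rapidity
$$u=\frac{1-k^4}{1+k^4}=-\tanh2z. \tag{15}$$
They also show that any two of these seeds with $k+\tilde k\neq0$ satisfy (5). The limit $\tilde k\to-k$ gives $G(k)\cdot G(-k)+1=4(1-u^2)$. In addition, a constant transverse vector $n$ defines a seed $(0,n)$ of arbitrary rapidity.

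We write $z=-\theta+i\phi$. The strip $\pi/4\le\phi<\pi/2$, with the point $z=i\pi/4$ removed, is mapped bijectively onto $\mathcal H$ by (15).

Choose distinct $u_1,\dots,u_N\in\mathcal H$ and vectors $n_j\in\mathbb C^{d-3}$, and set
$$\omega_j=\psi_{k_j}+\rho_j\psi_{-k_j},\qquad G_j=G(k_j)+\rho_jG(-k_j)+n_j,\qquad \rho_j=\frac{n_j\cdot n_j}{8(u_j^2-1)}. \tag{16}$$
This value of $\rho_j$ ensures (5) for $a=b$. We allow three kinds of soliton:

| Kind | Rapidity | Data | Dimension |
|---|---|---|---|
| spike | $u_j$ real | $n_j=0$, a constant $\gamma_j>0$ | $d\ge3$ |
| breather | $\operatorname{Im}u_j>0$ | $n_j\cdot n_j\ne0$ | $d\ge4$ |
| Q-ball | $\operatorname{Im}u_j>0$ | $n_j\neq0$, $n_j\cdot n_j=0$ | $d\ge5$ |

Adjoin the conjugate seeds, so that $a$ runs over $1,\bar1,\dots,N,\bar N$. Set $M_{aa}=0$, and for $a\ne b$ let
$$M_{ab}=(\text{plane wave part, from (14)})+C_{ab}, \tag{17}$$
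$$C_{ab}=\frac{n_a\cdot n_b}{u_a-u_b},\qquad\text{except that }C_{j\bar j}=-i\gamma_j\text{ for a spike}. \tag{18}$$
This family is compatible and closed under conjugation. By section 2.1,
$$\boxed{\;Y=Y_0-\sum_{a,b}\omega_a\,(M^{-1})_{ab}\,G_b,\qquad U=1+2\,\partial_+\partial_-\ln\operatorname{Pf}M\;} \tag{19}$$
is a real solution of (1) wherever $\operatorname{Pf}M\neq0$. We now show that it is regular everywhere.

### 3.1 Asymptotic form

Put $\kappa=\sqrt2\cos\phi\in(0,1]$ and $\nu=\sqrt2\sin\phi$. Then $|\psi_k|=e^{\kappa(\sigma\cosh\theta-\tau\sinh\theta)}$, so a soliton has velocity $\tanh\theta$.

Go to infinity along a straight line whose velocity differs from those of the solitons being added. Each soliton then lies to the left, with $|\psi_{k_j}|\to\infty$, or to the right, with $\psi_{k_j}\to0$. Call a seed *large* if it contains a growing wave. Its label is $\hat k_a=k_a$ for a soliton on the left, and $\hat k_a=-k_a$ for a breather on the right. Spikes and Q-balls on the right have *small* seeds.

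Divide the row and column of each large seed by its growing term. Up to decaying exponentials, $M$ becomes block diagonal. The large block is $(\hat k_b-\hat k_a)/(\hat k_b+\hat k_a)$, and the small block is $C_{ab}$.

After the same rescaling, the columns $\omega$ and $M(\omega,\psi_q)/\psi_q$ survive only in the large block. Pairings with constant transverse vectors survive only in the small block. The projection (6) therefore splits into two independent parts, and $X\to0$.

For the large block we use Schur's identity
$$\operatorname{Pf}\Big[\frac{k_b-k_a}{k_b+k_a}\Big]=\prod_{a<b}\frac{k_b-k_a}{k_b+k_a}.$$
It shows that the block is invertible. Applied to the block bordered by two more waves $q,\tilde q$, it gives
$$M'(\psi_q,\psi_{\tilde q})\simeq\Gamma(q)\Gamma(\tilde q)\,M(\psi_q,\psi_{\tilde q}),\qquad \psi_q'\simeq\Gamma(q)\,\psi_q, \tag{20}$$
where the second formula is the case $\tilde q\to\infty$ of the first. Here
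$$\Gamma=\prod_{\text{left}}\Gamma_j\prod_{\text{right breathers}}\Gamma_j^{-1},\qquad \Gamma_j(q)=\frac{(q-k_j)(q-\bar k_j)}{(q+k_j)(q+\bar k_j)}. \tag{21}$$

In the small block each spike is a separate invertible $2\times2$ block. Projecting along a Q-ball $j$ sends a constant seed $n$ of rapidity $u$ to $R_j(u)n$, where
$$R_j(u)\,n_j=\frac{u-u_j}{u-\bar u_j}\,n_j,\qquad R_j(u)\,\bar n_j=\frac{u-\bar u_j}{u-u_j}\,\bar n_j, \tag{22}$$
and $R_j(u)=1$ on vectors orthogonal to both. This follows by solving the two orthogonality conditions with (18).

The map $R_j(u)$ is complex orthogonal, so the polarizations of the other Q-balls remain null and nonzero. Relation (5), and with it the form (18), is preserved. The step can thus be repeated, and the small block is invertible.

All neglected terms are rational in decaying exponentials with bounded coefficients, so these asymptotic formulas may be differentiated.

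### 3.2 Regularity

We add the solitons one at a time. Suppose that the first $j-1$ give a regular string. By section 2.1, the $j$-th pair of seeds projects to a compatible pair on that string, with denominator $h_j$.

At fixed $\tau$ and $\sigma\to+\infty$, section 3.1 gives
$$h_j\simeq\tan\phi_j\,|\Gamma(k_j)\psi_{k_j}|^2 .$$
For $\sigma\to-\infty$ it gives, for a spike, a Q-ball and a breather respectively,
$$h_j\simeq\gamma_j,\qquad h_j\simeq\frac{|n_j'|^2}{2\operatorname{Im}u_j},\qquad h_j\simeq\tan\phi_j\,|\rho_j\Gamma(-k_j)\psi_{-k_j}|^2 .$$
Here $n'_j\neq0$ is $n_j$ projected along the preceding Q-balls. All four expressions are positive. By the minimum principle, $h_j>0$ everywhere. The Pfaffians satisfy $\Theta_j=-ih_j\Theta_{j-1}$, so the new string is analytic on the whole plane.

It remains to check the time orientation. The Killing vector $K$ of the rotation $W_\pm\to e^{i\alpha}W_\pm$ has $K^2=-1-X^2$, so it is timelike everywhere. Far out along any light ray, (20) gives $-K\cdot\partial_\pm Y\to1/\sqrt2$. By (1), $\partial_\pm Y$ is parallel transported along $x^\mp$. It is therefore nonzero and future directed along the entire ray.

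This closes the induction: **the string (19) is regular for all $N$, all $d$ and all allowed data.**

### 3.3 One-soliton solutions

Define
$$w=\cosh\theta+i\sinh\theta,\qquad \mathcal D=|w^2-\kappa^2|^2=(1-\kappa^2)^2+\sinh^22\theta,$$
and, up to additive constants,
$$\Sigma=\kappa(\sigma\cosh\theta-\tau\sinh\theta),\qquad \Phi=\nu(\tau\cosh\theta-\sigma\sinh\theta).$$
For one Q-ball with $n\propto(1,i)$, formula (19) becomes
$$W_+=e^{i\tau+\sigma}\,\frac{w-\kappa\tanh\Sigma}{w+\kappa},\qquad W_-=e^{i\tau-\sigma}\,\frac{\bar w+\kappa\tanh\Sigma}{\bar w-\kappa},$$
$$X^1+iX^2=\kappa\sqrt{\frac{1-\kappa^2}{\mathcal D}}\;\frac{e^{i\Phi}}{\cosh\Sigma},\qquad U=1-\frac{\kappa^2}{\cosh^2\Sigma}. \tag{23}$$
At $\kappa=1$ this is the one-spike solution of [4, 5]. For $\kappa<1$ we have $U>0$, so the transverse rotation removes the cusp.

For one breather the denominator is
$$h=2|\rho|\,(\tan\phi\,\cosh2\Sigma-\cot\phi\,\cos2\Phi)+\frac{|n|^2}{2\operatorname{Im}u},$$
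which is visibly positive for $\phi>\pi/4$. One transverse direction is thus enough for a breather without poles.

For $d=3$ only spikes occur. Expanding the Pfaffian gives the sinh-Gordon N-soliton function
$$\Theta\propto\sum_{I\subset\{1,\dots,N\}}\ \prod_{j\in I}\frac{|\psi_{k_j}|^2}{\gamma_j}\prod_{i<j\in I}\tanh^2\frac{\theta_i-\theta_j}2 .$$

## 4 Energy, momentum and spin

Since $\operatorname{Re}(W_+\bar W_-)\ge1$, the target coordinates
$$s=\tfrac12\ln|W_+/W_-|,\qquad t=\tfrac12(\arg W_++\arg W_-)$$
are defined on the whole worldsheet. On the vacuum they equal $\sigma$ and $\tau$.

Let $\mathcal K=\frac12M(\bar W_-,W_+)$. The imaginary part of $T\partial_\sigma\mathcal K$ is the density of $E-S$. Its real part is the Noether density of the boost that shifts $s$. On the vacuum $\mathcal K=t+is$. We define the momentum $P$ and the excitation energy $\mathcal E$ by subtracting a piece of vacuum string with the same ends:
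$$P+i\mathcal E=T\,\big[\mathcal K-t-is\big]_{\sigma=-\infty}^{\sigma=+\infty}. \tag{24}$$
For $\mathcal E$ this is the regularization of [4, 5].

Each soliton is characterized by four real numbers,
$$\Gamma_j(q_0)=\frac{w_j-\kappa_j}{w_j+\kappa_j}=e^{-\ell_j+i\beta_j},\qquad q\,\partial_q\ln\Gamma_j\big|_{q_0}=\frac{2i\kappa_j\bar w_j}{w_j^2-\kappa_j^2}=A_j+iB_j, \tag{25}$$
with $|\beta_j|<\pi/2$. By (20), $W_\pm$ is multiplied by $e^{i\beta_j\mp\ell_j}$ across a spike or a Q-ball, and by the square of this factor across a breather. Put $m_j=2$ for a breather and $m_j=1$ otherwise. Then
$$[s-\sigma]=-\sum_jm_j\ell_j,\qquad [t-\tau]=\sum_jm_j\beta_j. \tag{26}$$

No multiple of $2\pi$ is lost in the second formula. Indeed, when one soliton is added,
$$Y'\cdot Y=-1-2\operatorname{Im}u\,|\omega|^2/h\le-1 .$$
Every positive combination of $Y$ and $Y'$ therefore has negative norm, and so has $W_\pm\neq0$. Hence $W'_\pm/W_\pm$ never meets the negative real axis.

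The potential $\mathcal K$ is given by (6). The correction $\mu^TM^{-1}\tilde\mu$ has no pole at $\tilde q=-q$, so its asymptotic value follows from (20) by taking that limit. Using $\Gamma(-q)=1/\Gamma(q)$,
$$\mathcal K-\tau-i\sigma\ \longrightarrow\ \lim_{\tilde q\to-q_0}\ \frac12\,\frac{q_0-\tilde q}{q_0+\tilde q}\big[\Gamma(q_0)\Gamma(\tilde q)-1\big]=q\,\partial_q\ln\Gamma\big|_{q_0}.$$
Together with (26), this proves
$$\mathcal E=\sum_jm_j\mathcal E_j,\qquad P=\sum_jm_jP_j,\qquad \mathcal E_j=T(B_j+\ell_j),\qquad P_j=T(A_j-\beta_j). \tag{27}$$
Explicitly, for one spike or Q-ball,
$$\begin{aligned}
\frac{\mathcal E}{T}&=\frac12\ln\frac{\cosh2\theta+\kappa^2+2\kappa\cosh\theta}{\cosh2\theta+\kappa^2-2\kappa\cosh\theta}+\frac{2\kappa\cosh\theta\,(1-\kappa^2-2\sinh^2\theta)}{\mathcal D},\\[4pt]
\frac PT&=\frac{2\kappa\sinh\theta\,(1-\kappa^2+2\cosh^2\theta)}{\mathcal D}-\arctan\frac{2\kappa\sinh\theta}{\cosh2\theta-\kappa^2}.
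\end{aligned} \tag{28}$$

The transverse spin $J^{IK}$ is $T$ times the jump of $M'(X^I,X^K)=(n^I)^TM^{-1}n^K$. This quantity tends to zero at $\sigma=+\infty$. At $\sigma=-\infty$ only the small block contributes, and projecting along one Q-ball at a time gives
$$J^{IK}=\sum_{\text{Q-balls}}J_j\;\frac{i\,(n_j'^I\bar n_j'^K-\bar n_j'^In_j'^K)}{|n_j'|^2},\qquad J_j=2T\operatorname{Im}u_j=\frac{2T\kappa_j\nu_j(1-\kappa_j^2)}{\mathcal D_j}. \tag{29}$$
In $AdS_5$ a Q-ball has $n_j\propto(1,i\xi_j)$ with $\xi_j=\pm1$, and $J^{12}=\sum\xi_jJ_j$. Spikes and breathers carry no transverse spin.

These charges are simplest in terms of the rapidity. Let $c_a=\cosh2z_a$, so that $du_a=-2\,dz_a/c_a^2$. With sums over $a=j,\bar j$, equation (25) gives
$$\begin{aligned}
A_j&=-\sqrt2\sum\frac{\sinh z_a}{c_a},& B_j&=-\sqrt2\sum\frac{\cosh z_a}{c_a},\\
d\ell_j&=-\sqrt2\sum\frac{\sinh z_a}{c_a}\,dz_a,& d\beta_j&=\sqrt2\sum\frac{\cosh z_a}{c_a}\,dz_a.
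\end{aligned} \tag{30}$$
Substituting in (27), we find
$$d\mathcal E_j=2T\operatorname{Re}(\varepsilon_j\,du_j),\qquad dP_j=2T\operatorname{Re}(p_j\,du_j),\qquad dJ_j=2T\operatorname{Im}du_j. \tag{31}$$

Three limits can be compared with earlier work.

- At $\kappa=1$, (28) is the giant hole dispersion relation [4, 5].
- For $\kappa\to0$ it becomes $(\mathcal E,P)\simeq\sqrt2J\,(\cosh\theta,\sinh\theta)$, which describes $J$ quanta of mass $\sqrt2$.
- At rest, $u=iJ/2T$, and (31) integrates to
$$\mathcal E=\sqrt2\,T\int_{-J/2T}^{J/2T}\Big(\frac{1+iv}{1-iv}\Big)^{1/4}dv .$$
This is the bound state mass found from the Bethe ansatz in eq. (5.62) of [7], where the coupling is $g=T/2$.

## 5 Moduli dynamics

Assume now that the velocities are distinct. Follow soliton $i$ as $\tau\to\pm\infty$, and add the other $N-1$ solitons first. By section 3.1, the string approaches a one-soliton solution on a shifted vacuum. The waves $\psi_{\pm k_i}$ of its seed are multiplied by $\Gamma(\pm k_i)$, and $n_i$ is projected along the Q-balls on its right.

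The rapidity and the kind of each soliton are therefore conserved. The projections can be performed one soliton at a time and in any order. Hence the N-body scattering map is a composition of two-body exchanges, given by (21) and (22). For $d>5$ these exchanges in general rotate the planes of the Q-balls.

### 5.1 Two-soliton dynamics in $AdS_5$

Consider spikes and Q-balls. Write $n_j=e^{y_j}(1,i\xi_j)$ for a Q-ball, and $\gamma_j=e^{2y_j}$ with $y_j$ real for a spike. We refer each soliton to the coordinates $(s,t)$ of the vacuum on its left, so that its seed is normalized to $e^{p_js-\varepsilon_jt}$.

Let $i$ overtake $j$. Before the collision, $n_i$ carries the factor (22). Afterwards its wave carries the factor $\Gamma_j(k_i)$, and the coordinates are related by $\sigma=s+\ell_j$ and $\tau=t-\beta_j$. For $j$ the order is reversed. Thus
$$\Delta y_i=-\Lambda_{ij},\qquad \Delta y_j=\Lambda_{ji},$$
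$$\Lambda_{ij}=\ln\Gamma_j(k_i)+\xi_i\xi_j\ln\frac{u_i-u_j}{u_i-\bar u_j}+p_i\ell_j+\varepsilon_i\beta_j. \tag{32}$$
For a spike only the real part of its shift is used, and the $\xi$ term drops out. A breather $j$ shifts the other solitons exactly as two Q-balls of rapidity $u_j$ and opposite spins would.

Time evolution, translation in $s$ and transverse rotation move $y_j$ at the rates $\varepsilon_j$, $p_j$ and $-i$. We equip the asymptotic moduli space with the form
$$\Omega=2T\operatorname{Re}\sum_jdu_j\wedge dy_j. \tag{33}$$
It is chosen so that, by (31), the charges $\mathcal E_j$, $P_j$, $J_j$ generate these three motions.

The collision (32) is canonical for $\Omega$. Setting $\xi_{\bar j}=-\xi_j$, its generating function is
$$\boxed{\begin{aligned}\delta_{ij}={}&\frac{P_i\mathcal E_j-P_j\mathcal E_i}{T}-T(A_iB_j-A_jB_i)\\&+T\sum_{a=i,\bar i}\ \sum_{b=j,\bar j}(u_a-u_b)\Big[\ln\frac{k_a-k_b}{k_a+k_b}+\xi_a\xi_b\ln(u_a-u_b)\Big],\end{aligned}} \tag{34}$$
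in the sense that
$$d\delta_{ij}=2T\operatorname{Re}\,(\Lambda_{ij}\,du_i-\Lambda_{ji}\,du_j). \tag{35}$$
Conjugate terms in (34) are given conjugate branches. A change of branch alters $\delta_{ij}$ by integer multiples of $2\pi J_i$ and $2\pi J_j$. By the usual relation between time delays and phase shifts [16], $\delta_{ij}$ is the semiclassical scattering phase.

To prove (35), we differentiate $\delta_{ij}/T$ term by term. The prefactors $u_a-u_b$ produce the logarithmic terms of (32). The logarithms $\ln(u_a-u_b)$ produce $\sum\xi_a\xi_b(du_a-du_b)=0$. For the other logarithms, use $u_a-u_b=-\sinh(2z_a-2z_b)/c_ac_b$ and (30) to obtain
$$-2\sum_{a,b}\frac{\cosh(z_a-z_b)}{c_ac_b}\,(dz_a-dz_b)=A_j\,d\ell_i+B_j\,d\beta_i-(i\leftrightarrow j).$$
By (27), the first line of $\delta_{ij}/T$ equals $A_i\ell_j-\beta_iB_j-\beta_i\ell_j-(i\leftrightarrow j)$. Its differential is
$$\ell_j(dA_i-d\beta_i)+\beta_j(dB_i+d\ell_i)-A_j\,d\ell_i-B_j\,d\beta_i-(i\leftrightarrow j).$$
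The last two displays add up to $(\ell_j\,dP_i+\beta_j\,d\mathcal E_i)/T-(i\leftrightarrow j)$. By (31), these are the remaining terms of (32), which proves (35).

### 5.2 Giant hole and gluon limits

For two spikes, $u=\coth2\theta$, $A=1/\sinh\theta$ and $B=-1/\cosh\theta$. Then (34) reduces to
$$\delta_{ij}=\frac{P_i\mathcal E_j-P_j\mathcal E_i}{T}+T\Big[2(u_i-u_j)\ln\Big|\tanh\frac{\theta_i-\theta_j}{2}\Big|+\frac{\coth\theta_i-\coth\theta_j}{\cosh\theta_i\cosh\theta_j}\Big].$$
This is the phase of Dorey and Zhao, eq. (2.34) of [6].

For two Q-balls, treat $u_a$ and $u_{\bar a}$ as independent variables. Differentiating (32) once more with (30) gives
$$\frac{\partial^2\delta_{ij}}{\partial u_a\,\partial u_b}=-T\,\frac{\cosh(z_a-z_b)+\xi_a\xi_b}{u_a-u_b},\qquad a\in\{i,\bar i\},\quad b\in\{j,\bar j\}.$$
On the appropriate branch, $\delta_{ij}$ vanishes when either rapidity reaches the interval $(-1,1)$, where $u=\tanh2\theta$. For small spins we therefore obtain
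$$\delta_{ij}\simeq J_iJ_j\,\frac{\cosh(\theta_i-\theta_j)+\xi_i\xi_j}{T\,(u_i-u_j)}.$$
At $J_i=J_j=1$ this is the leading strong coupling phase for two gluons of equal or opposite helicity [9, 10].
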